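\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\fl}{fl}
\newcommand{\tO}{\widetilde{O}}

\begin{document}

\title{Linking times in flood-filling games via matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the game Free-Flood-It, a move recolours one monochromatic component of a coloured graph $G=(V,E)$. Meeks and Scott showed that the number of moves needed to link two vertices can be found, for all pairs, in time $O(n^3|E||C|^2)$, where $n=|V|$ and $C$ is the set of colours. We give a deterministic algorithm with running time $n^{(3+\omega)/2+o(1)}$, where $\omega$ is the exponent of matrix multiplication. This is truly subcubic, whatever the numbers of edges and colours, and it matches the best bound known for a single pair of vertices on a path with a bounded number of colours. More generally, for each fixed $k\geq 2$ we find the number of moves needed to link every set of $k$ vertices in total time $n^{k+(\omega-1)/2+o(1)}$, where the previous bound was $O(n^{k+3}|E||C|^2)$.
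\end{abstract}

\section{Introduction}

Free-Flood-It is a game for one player, whose complexity was first investigated by Arthur, Clifford, Jalsenius, Montanaro and Sach \cite{arthur}. It is played on a connected graph $G=(V,E)$ whose $n$ vertices are coloured from a set $C$. In each move the player selects a monochromatic component and gives it a new colour, so that it merges with any adjacent components of that colour. The \emph{linking time} of a set $U\subseteq V$ is the least number of moves after which $U$ can lie in one monochromatic component. Two problems arise.
\begin{itemize}
\item FREE-FLOOD-IT asks for the linking time of $V$.
\item $k$-LINKING-FLOOD-IT asks for the linking time of a given set of at most $k$ vertices.
\end{itemize}

The first problem is NP-hard even on square grids with three colours \cite{arthur}. In contrast, Meeks and Scott \cite[Theorem 4.8]{general} proved that the linking times of all pairs can be computed in time $O(n^3|E||C|^2)$, a bound which ranges from $n^4$ to $n^7$. They later solved $k$-LINKING-FLOOD-IT in time $O(n^{k+3}|E||C|^2)$ for each fixed $k$ \cite{spanning}. We know of no improvement to either bound for general graphs.

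Write $\omega$ for the exponent of matrix multiplication. Our results are as follows; all the algorithms are deterministic, and the number of colours is unrestricted.
\begin{itemize}
\item The linking times of all pairs of vertices can be computed in time $n^{(3+\omega)/2+o(1)}$ (Theorem \ref{pairs}).
\item For each fixed $k\geq 2$, the linking times of all sets of at most $k$ vertices can be computed in total time $n^{k+(\omega-1)/2+o(1)}$ (Theorem \ref{sets}).
\end{itemize}
Since $\omega<2.372$ \cite{asymmetry}, these bounds are $O(n^{2.686})$ and $O(n^{k+0.686})$. With the recent bound $\omega\leq 9/4$ \cite{openai} (see also \cite{li}), they become $O(n^{2.626})$ and $O(n^{k+0.626})$.

There is a natural benchmark for the first result. As we explain in Section \ref{recurrence}, linking the two ends of a path is the same as Tarjan's Optimum Stack Generation problem. For a bounded alphabet, Bringmann, Grandoni, Saha and Vassilevska Williams \cite{bgsv} solved that problem in truly subcubic time, using Valiant's parser \cite{valiant} to reduce it to min-plus products of a special kind. The best bound known for it is $n^{(3+\omega)/2+o(1)}$, which comes from the min-plus algorithm of Chi, Duan, Xie and Zhang \cite{cdxz}, derandomised by Jin, Park, Saha and Xu \cite{jpsx}. We therefore handle all pairs in an arbitrary graph as quickly as one pair is known to be handled on a path. Valiant's method depends on the linear order of the letters in a word, and most of our work goes into finding a substitute for this order in a graph.

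Section \ref{notation} fixes notation. We derive a recurrence for linking times in Section \ref{recurrence}, and prepare two algorithmic tools in Section \ref{tools}. Pairs are treated in Section \ref{sec-pairs} and larger sets in Section \ref{sec-sets}.

\section{Notation and Definitions}
\label{notation}

Throughout, $G=(V,E)$ is a connected graph on $n\geq2$ vertices with colouring $\chi$. Contracting the monochromatic components takes time $O(n^2)$ and does not affect the game, so we assume that $\chi$ is proper. We write $\Gamma(v)$ for the set of neighbours of $v$, $\dist$ for distance in $G$, and $U+x$ for $U\cup\{x\}$. A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph.

The linking time of a nonempty set $U$ is denoted by $m(U)$, and we put $m(u,v)=m(\{u,v\})$. For a connected subgraph $H$ of $G$, let $\fl(H,c)$ be the least number of moves that give all of $H$ colour $c$ when the game is played on $H$ alone, and let $\fl(H)=\min_c\fl(H,c)$. We use two results of Meeks and Scott \cite[Section 3]{spanning}.
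\begin{itemize}
\item[(F1)] If $H$ is connected and $V(H)$ is partitioned into $A$ and $B$, with $H[A]$ and $H[B]$ connected, then $\fl(H,c)\leq\fl(H[A],c)+\fl(H[B],c)$.
\item[(F2)] $m(U)$ is the minimum of $\fl(H)$ over the connected subgraphs $H$ of $G$ with $U\subseteq V(H)$.
\end{itemize}

We work on a random access machine with words of $O(\log n)$ bits. Logarithms are to base $2$, and $\tO$ hides powers of $\log n$. From now on we follow the usual convention of letting $\omega\in[2,3]$ be any constant for which $w\times w$ matrices can be multiplied in $O(w^\omega)$ arithmetic operations. If the entries are polynomials of degree less than $Q$ with integer coefficients of $O(\log n)$ bits, and $w$ and $Q$ are at most polynomial in $n$, the product then takes time $\tO(Qw^\omega)$. All distances in $G$ can be found in time $\tO(n^\omega)$ \cite{seidel}. The \emph{min-plus product} $A\star B$ has entries $\min_z(A_{iz}+B_{zj})$.

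\section{A recurrence for linking times}
\label{recurrence}

In this section we obtain a recurrence which, unlike those in \cite{general,spanning}, has no need to record the final colour. It is convenient to run the game backwards. The correspondence between flooding and painting has been studied by Rosenke and Scheibner \cite{painting}; we prove the form of it that we need.

A \emph{painting} is a sequence of \emph{strokes} $(S_1,c_1),\ldots,(S_r,c_r)$, where the sets $S_i$ and their union $S$ are connected, the $c_i$ are colours, and the last stroke containing any $v\in S$ has colour $\chi(v)$. It \emph{covers} $U$ if $U\subseteq S$. We may always enlarge $S_1$ to $S$. The \emph{background} is the set $B$ of vertices that lie only in the first stroke, and the \emph{patches} are the vertex sets of the components of $G[S\setminus B]$. Each stroke after the first lies inside one patch, and those inside a given patch form a painting of that patch.

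\begin{lma}
\label{paint}
The least number of strokes in a painting that covers $U$ is $m(U)+1$.
\end{lma}

\begin{proof}
By (F2), some connected subgraph $H$ containing $U$ can be flooded in $m(U)$ moves. Paint $H$ in its final colour and then undo the moves in reverse order. This is a painting with $m(U)+1$ strokes.

For the converse, by (F2) it suffices to show that a painting with $r$ strokes and union $S$ gives $\fl(G[S])\leq r-1$. We use induction on $r$. If a patch $K$ contains $r_K$ of the later strokes, then $\fl(G[K])\leq r_K-1$, and so $\fl(G[K],c_1)\leq r_K$. Background vertices already have colour $c_1$. Build up $S$ by adding one patch or background vertex at a time, keeping the set connected. By (F1), $\fl(G[S],c_1)\leq\sum_K r_K=r-1$.
\end{proof}

This lemma, whose proof does not require $\chi$ to be proper, explains the connection with Optimum Stack Generation. There a word of length $n$ must be printed using as few operations as possible, where an operation pushes a letter, pops a letter or prints the top letter, and the stack begins and ends empty. Regard the word as a coloured path with ends $u$ and $v$. Each push in an optimal solution gives a stroke, on the positions printed while that letter remains in the stack. Conversely, given a painting we can push $c_1$, print the background directly and the patches recursively, and pop. The optimum is therefore $n+2(m(u,v)+1)$.

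We next give two upper bounds on linking times.

\begin{lma}
\label{upper}
\begin{enumerate}
\item[(a)] If $U=U_1\cup U_2$ and $x\in V$, then $m(U)\leq m(U_1+x)+m(U_2+x)$.
\item[(b)] If the vertices of $U\setminus W$ all have the same colour, and each has a neighbour in $W$, then $m(U)\leq m(W)+1$.
\end{enumerate}
\end{lma}

\begin{proof}
For (a), take shortest paintings covering $U_1+x$ and $U_2+x$. In each, the last stroke containing $x$ has colour $\chi(x)$. Merge these two strokes into one, and interleave the two sequences so as to preserve the order of each. The last stroke containing a vertex comes from the last stroke containing it in one of the two paintings, so we obtain a painting covering $U$. The bound follows from Lemma \ref{paint}.

For (b), take a shortest painting covering $W$, with union $S$, and precede it by a stroke on $S\cup U$ in the colour of $U\setminus W$.
\end{proof}

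One of these bounds is always attained.

\begin{lma}
\label{attained}
If $|U|\geq2$, then at least one of the following holds.
\begin{enumerate}
\item[(a)] There are a partition of $U$ into nonempty sets $U_1,U_2$ and a vertex $x$ such that $m(U)=m(U_1+x)+m(U_2+x)$, with both terms positive.
\item[(b)] $m(U)=m(W)+1$, where $W$ is obtained from $U$ by replacing each vertex of some nonempty monochromatic subset by one of its neighbours.
\end{enumerate}
\end{lma}

\begin{proof}
Among the shortest paintings covering $U$, choose one whose union $S$ is minimal, and take $S_1=S$. The background $B$ is nonempty, since otherwise we could omit the first stroke. It is also independent, since $\chi$ is proper, so there is at least one patch. Contract each patch in $G[S]$ to a point, and take a spanning tree of the resulting graph.

Suppose that some $x\in B$ is not a leaf of this tree. Splitting the tree at $x$ gives connected sets $S'$ and $S''$, each containing a patch, with union $S$ and intersection $\{x\}$. Suppose their patches contain $r'$ and $r''$ of the later strokes. Then $r',r''\geq1$ and $r'+r''=m(U)$. Put $U_1=U\cap S'$ and $U_2=U\setminus S'$. Each of $S'$ and $S''$ is painted by one stroke of colour $c_1$ followed by the strokes in its patches, so $m(U_1+x)\leq r'$ and $m(U_2+x)\leq r''$. By Lemma \ref{upper}(a), both are equalities. In particular neither $U_i$ is empty, and (a) holds.

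Otherwise every vertex of $B$ is a leaf. Then there is just one patch $K$, and $B\subseteq U$ by the minimality of $S$. Replace each vertex of $B$ by a neighbour in $K$ to obtain $W\subseteq K$. The strokes after the first show that $m(W)\leq m(U)-1$, and Lemma \ref{upper}(b) gives equality.
\end{proof}

\begin{cor}
\label{metric}
The function $m(u,v)$ is a metric on $V$, and $m\leq\dist\leq2m$. Moreover $|m(U+x)-m(U+v)|\leq m(x,v)$ for all $U$, $x$ and $v$.
\end{cor}

\begin{proof}
Distinct vertices are not linked initially. Lemma \ref{upper}(a) gives the triangle inequality and the last assertion, and Lemma \ref{upper}(b) gives $m\leq\dist$. The bound $\dist(u,v)\leq2m(u,v)$ follows from Lemma \ref{attained} by induction on $m(u,v)$.
\end{proof}

\section{Covers and min-plus products}
\label{tools}

Our first tool is the sparse cover of Awerbuch and Peleg \cite{covers}, whose short proof we include. A \emph{scale} is a number $s\in\{1,2,4,\ldots\}$ with $s\leq n$.

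\begin{lma}
\label{cover}
There is an integer $L=O(\log n)$ with the following property. For each scale $s$, given the distances in $G$, we can find in time $\tO(n^2)$ a family of connected sets, of total size at most $2n$ and each of diameter at most $Ls$, and assign to every vertex $x$ a member $X_s(x)$ of the family containing all vertices within distance $4s$ of $x$.
\end{lma}

\begin{proof}
By a ball we mean a ball of radius $4s$ whose centre is as yet unassigned. Let $K$ be a ball, and let $X$ be the union of the balls that meet $K$. While $|X|>2|K|$, replace $K$ by $X$ and recompute $X$. Then add $X$ to the family, and assign it to the centres of the balls that meet $K$. Repeat this until every vertex is assigned.

Each $X$ is connected, and is formed after at most $\log n$ replacements, so has diameter $O(s\log n)$. The final sets $K$ are pairwise disjoint, so the total size is at most $2n$. Computing $X$ from $K$ takes time $O(n|K|)$, plus $O(n)$ for each ball that meets $K$. Each ball is involved $O(\log n)$ times, and the time bound follows.
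\end{proof}

We fix these families, and call their members \emph{clusters}; clusters of different scales are regarded as different. Their total size is $\tO(n)$. For a cluster $X$ of scale $s$, put $X^\circ=\{x:X_s(x)=X\}$.

The second tool is a min-plus product whose cost depends on the number of finite entries in the first factor. The proof adapts the method of Chi, Duan, Xie and Zhang \cite{cdxz}, which counts solutions modulo $Q$ and then lists the false ones. The deterministic choice of $Q$ follows Jin, Park, Saha and Xu \cite{jpsx}.

\begin{lma}
\label{product}
Let $A$ and $B$ be $w\times w$ matrices with entries in $\{0,\ldots,n\}$, except that $A$ may also have infinite entries, and let $e$ be the number of finite entries of $A$. Suppose the columns of $B$ are indexed by a connected set $X\subseteq V$, and $|B_{zu}-B_{zv}|\leq1$ for every $z$ and every edge $uv$ of $G[X]$. Then, for any integer $1\leq b\leq w$, we can compute $A\star B$ in time
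$$n^{o(1)}\left(bw^\omega+ew/b\right).$$
In particular, time $n^{o(1)}w^{(3+\omega)/2}$ always suffices.
\end{lma}

\begin{proof}
List the columns of $B$, with repetitions, along a walk around a spanning tree of $G[X]$, and number them $j=0,1,\ldots$. There are now fewer than $2w$ columns. Ignore rows of $A$ with no finite entry, and let $P=A\star B$. Consecutive entries in a row of $B$, and hence in a row of $P$, differ by at most $1$.

Let $2^h\leq b<2^{h+1}$. We compute the columns $j$ of $P$ with $2^h\mid j$ directly, in time $O(w^2+ew/b)$. It now suffices to show, for $1\leq\ell\leq h$, how to pass from the columns divisible by $2^\ell$ to those divisible by $2^{\ell-1}$ within the stated time.

For a positive integer $Q$, let $N_Q(i,j,y)$ be the number of $z$ with $A_{iz}$ finite and $A_{iz}+B_{zj}\equiv y\pmod Q$. As in \cite{agm}, we obtain all these numbers in time $\tO(Qw^\omega)$ by replacing each finite entry $a$ by the monomial $\xi^{a\bmod Q}$, replacing $\infty$ by $0$, and multiplying the two matrices.

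\emph{Choosing $Q$.} For $\ell\leq a\leq h$, a \emph{triple of level $a$} is a triple $(i,z,j)$ with $A_{iz}$ finite and $2^a\mid j$. Its \emph{excess} is $A_{iz}+B_{zj}-P_{ij}$. Form a multiset $\mathcal D$ by taking, for each $a$ and each triple of level $a$, all integers within $2^{a+1}$ of its excess. Then $\mathcal D$ has $O(ew\log n)$ members, each of absolute value $O(n)$. Let $Z(Q)$ be the number of nonzero members divisible by $Q$. The number of all members divisible by $Q$ is
$$\sum_{a=\ell}^{h}\ \sum_i\ \sum_{j:\,2^a\mid j}\ \sum_{|r|\leq2^{a+1}}N_Q(i,j,P_{ij}+r).$$
This sum has $\tO(w^2)$ terms, and it exceeds $Z(Q)$ by an amount independent of $Q$. So we can compare values of $Z$ without listing $\mathcal D$.

Put $R=2^{\lceil\sqrt{\log n}\rceil}$ and start with $Q=1$. While $Q\leq b$, multiply $Q$ by the prime $q\in[R,2R]$, not dividing $Q$, that minimises $Z(Qq)$. There are $O(\sqrt{\log n})$ steps, and for large $n$ there are $\Omega(R/\log R)$ candidates at each. A nonzero member of $\mathcal D$ has $O(\log n)$ prime factors, so by averaging the chosen prime satisfies $Z(Qq)\leq O(\log^2n)Z(Q)/q$. Thus, in time $n^{o(1)}bw^\omega$, we find $Q$ with
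$$b<Q\leq2Rb\qquad\text{and}\qquad Z(Q)\leq n^{o(1)}ew/b.$$

\emph{Listing suspects.} Call a triple of level $a$ \emph{suspect} if its excess is within $2^{a+1}$ of a nonzero multiple of $Q$. There are at most $Z(Q)$ suspects over all levels. Those of level $h$ are found by testing all $O(ew/b)$ triples. If $(i,z,j)$ is a suspect of level $a<h$, then rounding $j$ down to a multiple of $2^{a+1}$ changes the excess by at most $2^{a+1}$, and so gives a suspect of level $a+1$. We can therefore list the suspects of levels $h-1,\ldots,\ell$ in turn, testing two triples for each suspect of the level above.

\emph{The new columns.} Let $2^\ell\mid j$ and $j'=j+2^{\ell-1}$. Then $P_{ij'}$ is one of the integers $y$ with $|y-P_{ij}|\leq2^{\ell-1}$, and these are distinct modulo $Q$. Suppose that $z$ is counted by $N_Q(i,j',y)$ although $A_{iz}+B_{zj'}\neq y$. The excess of $(i,z,j)$ is within $2^\ell$ of $A_{iz}+B_{zj'}-y$, which is a nonzero multiple of $Q$, so $(i,z,j)$ is a suspect of level $\ell$. One pass through these suspects therefore removes all such false contributions. Then $P_{ij'}$ is the least $y$ in the range whose count remains positive.

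For the last assertion, take $b=\lceil w^{(3-\omega)/2}\rceil$.
\end{proof}

\section{Linking pairs of vertices}
\label{sec-pairs}

This section is devoted to our main result.

\begin{thm}
\label{pairs}
Given a connected graph on $n$ vertices, coloured with any number of colours, we can compute $m(u,v)$ for all pairs $u,v$ deterministically in time $n^{(3+\omega)/2+o(1)}$.
\end{thm}

We reduce the problem to $O(\log n)$ shortest path computations in a digraph with $O(n^2)$ nodes and $O(n^3)$ arcs. To beat cubic time we must relax arcs in large batches, and Dijkstra's order of increasing distance does not allow this. For example, if $G$ is a long path attached to a dense graph, it leads to a long sequence of matrix--vector products, each depending on the last. We instead order the nodes using a clock which is constructed as the algorithm runs. The clock never goes back along a shortest path, and it advances far enough across the expensive arcs for them to be postponed.

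\subsection{An auxiliary digraph}

Let $M$ be an integer-valued metric on $V$ with $m\leq M\leq\dist$, which we regard as our current estimate of $m$. Note that $M=1$ on edges and that $\dist\leq2M$. Put
$$\tau=\lceil n^{(\omega-1)/2}\rceil,$$
and call a cluster \emph{heavy} if it has more than $\tau$ vertices. Given distinct vertices $x$ and $v$, let $s$ be the scale with $s\leq M(x,v)<2s$, so that $v\in X_s(x)$. The ordered pair $(x,v)$ is \emph{heavy} if $X_s(x)$ is heavy, and \emph{light} otherwise. There are $\tO(n\tau)$ light pairs. For each $v$, fix a largest cluster $X^*(v)$ of scale $1$ containing $v$.

The digraph $D$ has a \emph{pair node} $\{u,v\}$ for each unordered pair of vertices and a \emph{half node} $[u,v]$ for each ordered pair, with $u=v$ allowed in both cases. It has four types of arc:
\begin{itemize}
\item[(A)] $\{u,x\}\to\{u,v\}$, of length $M(x,v)$, for $x\neq v$. This arc is called light or heavy according as $(x,v)$ is.
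\item[(B)] $[y,v]\to[u,v]$, of length $M(y,u)$, for light pairs $(y,u)$.
\item[(C)] $\{u,x\}\to[u,v]$, of length $\frac12$, for $xv\in E$.
\item[(D)] $[y,v]\to\{u,v\}$, of length $\frac12$, whenever $yu\in E$, $\chi(u)=\chi(v)$ and $|X_1(y)|\leq|X^*(v)|$.
\end{itemize}
The nodes $\{u,u\}$ are the \emph{sources}. Let $d(p)$ be the distance from the set of sources to the node $p$, and write $Y(u,v)=d(\{u,v\})$; this is an integer. An arc $p\to q$ is \emph{tight} if its length is $d(q)-d(p)$. The arcs of type (A) give
\begin{equation}
\label{lipschitz}
|Y(u,x)-Y(u,v)|\leq M(x,v).
\end{equation}
A path from a source to $[u,v]$ ends with an arc of type (C) followed by arcs of type (B). The latter can be replaced by arcs of type (A) placed before the arc of type (C), so
\begin{equation}
\label{half}
d([u,v])=\tfrac12+\min_{x\in\Gamma(v)}Y(u,x).
\end{equation}

\begin{lma}
\label{doubling}
We have $m\leq Y\leq M$. If $M=m$ on all pairs with $m\leq r$, then $Y=m$ on all pairs with $m\leq2r+1$.
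\end{lma}

\begin{proof}
By (\ref{lipschitz}), $Y\leq M$. We prove $m(u,v)\leq Y(u,v)$ by induction on $Y(u,v)$, considering a tight arc into $\{u,v\}$. For type (A) we use the triangle inequality and $m\leq M$. For type (D) we use (\ref{half}) and Lemma \ref{upper}(b).

Now let $0<m(u,v)\leq2r+1$. We use induction on $m(u,v)$ and apply Lemma \ref{attained}. In case (a) we may assume by symmetry that $m(x,v)\leq r$, and then $Y(u,v)\leq Y(u,x)+M(x,v)=m(u,v)$. In case (b), if only one vertex is replaced, we use an arc of type (A) and length $1$. Otherwise $\chi(u)=\chi(v)$ and $m(u,v)=m(y,x)+1$ for some $y\in\Gamma(u)$ and $x\in\Gamma(v)$. By symmetry we may assume that $|X_1(y)|\leq|X_1(x)|$. As $v\in X_1(x)$, the path $\{y,x\}\to[y,v]\to\{u,v\}$ lies in $D$, and it has length $1$.
\end{proof}

\subsection{The algorithm}

We now describe how to compute $d$. Each node $p$ has a \emph{label} $\lambda(p)$, initially $0$ at the sources and $\infty$ elsewhere. To \emph{relax} an arc $p\to q$ of length $\ell$ is to replace $\lambda(q)$ by $\min\{\lambda(q),\lambda(p)+\ell\}$. Labels change in no other way, so $\lambda\geq d$ throughout. Every node starts \emph{unsettled} and will be \emph{settled} once.

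A \emph{state} is an element of $V\times\mathbb Z$. States are partially ordered by
$$(y,t')\preceq(u,t)\iff t\geq t'+M(y,u),$$
and $\prec$ denotes the strict order. We maintain a fixed number of sets of states, called \emph{alarms}, which are initially empty and only ever grow. For a state $\sigma$, let $\phi(\sigma)$ be the number of alarms that contain some $\sigma'\preceq\sigma$, and $\phi^-(\sigma)$ the number that contain some $\sigma'\prec\sigma$. Then at every moment
\begin{equation}
\label{monotone}
\sigma'\prec\sigma\quad\Longrightarrow\quad\phi(\sigma')\leq\phi^-(\sigma)\leq\phi(\sigma).
\end{equation}
For integers $t$, we define the \emph{clock} by
\begin{align*}
T(\{u,v\},t)&=\phi(u,t)+\phi(v,t),\\
T([u,v],t+\tfrac12)&=\phi(u,t)+\phi^-(v,t+1).
\end{align*}
It is nondecreasing in its second argument, and its values never decrease as the algorithm proceeds. In the analysis we write $T(p)$ for $T(p,d(p))$.

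There are two kinds of alarm.
\begin{itemize}
\item Let $X$ be a heavy cluster of scale $s$, and put $b_X=\lceil|X|/\tau\rceil$. For each integer $i$ with $|i|\leq L+1$, the cluster $X$ has $b_X$ identical alarms of \emph{index} $i$. For each $u$, on the first occasion that a node $\{u,x\}$ with $x\in X^\circ$ is settled, say with label $g$, we insert $(u,g+is)$ into the alarms of index $i$, for every $i$.
\item Let $X$ be any cluster of scale $1$. The algorithm will declare certain states to be \emph{$X$-marked}. For each integer $1\leq j\leq|X|/\tau$ there is an alarm consisting of the states $\sigma$ for which there is a chain $\sigma_1\prec\cdots\prec\sigma_j=\sigma$ of $X$-marked states.
\end{itemize}
The total number of alarms is $\Phi=\tO(n/\tau)$, and $0\leq T\leq2\Phi$.

The algorithm runs in \emph{phases} $\theta=0,1,\ldots,2\Phi$, each with three steps.
\begin{enumerate}
\item For each heavy cluster $X$ with $b_X\mid\theta$, relax all arcs $\{u,x\}\to\{u,v\}$ such that $x\in X^\circ$, $v\in X$, and $\{u,x\}$ has been settled since this step was last performed for $X$.

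\item For each cluster $X$ of scale $1$ and each vertex $u$, let $t_0$ be the least label of a node $\{u,x\}$ with $x\in X^\circ$. If $t_0$ is finite, relax all arcs $\{u,x\}\to[u,v]$ with $x\in X^\circ$ and $\lambda(\{u,x\})\leq t_0+L$, whether or not $\{u,x\}$ is settled.

\item The \emph{sweep} consists of \emph{stages} $t=0,\frac12,1,\ldots,n$. In stage $t$, examine the unsettled nodes $p$ with label $t$, one at a time. If $T(p,t)\leq\theta$, settle $p$ and do the following.
\begin{enumerate}
\item Relax the light arcs of type (A), and the arcs of type (B), that leave $p$.
\item If $p$ is a pair node whose label has been lowered during the current sweep, consider both ordered pairs $(u,x)$ with $p=\{u,x\}$. Unless there is a light pair $(y,u)$ with $\lambda(\{y,x\})+M(y,u)=t$, \emph{scan} $(u,x)$: that is, relax $\{u,x\}\to[u,v]$ for all $v\in\Gamma(x)$. If this is the $\tau$-th scan, counting all phases, with these values of $u$, $t$ and $X=X_1(x)$, declare $(u,t)$ to be $X$-marked.
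\item Update the alarms.
\end{enumerate}
At the end of the stage, relax the arcs of type (D) that leave the nodes settled in it.
\end{enumerate}

The alarms of the first kind allow heavy arcs to wait for Step 1. Those of the second kind will limit the number of scans.

\subsection{Correctness}

We first check that the clock does not go back along tight arcs.

\begin{lma}
\label{clock}
If $p\to q$ is tight, then $T(p)\leq T(q)$ at every moment. If moreover $q=\{u,v\}$ and $d(q)=t$, then $T(p)\leq\phi^-(u,t)+\phi^-(v,t)$.
\end{lma}

\begin{proof}
Each case follows from (\ref{monotone}). For type (A), with $p=\{u,x\}$, we have $(u,d(p))\prec(u,t)$ and $(x,d(p))\prec(v,t)$. For type (D), with $p=[y,v]$, we have $T(p)=\phi(y,t-1)+\phi^-(v,t)$ and $(y,t-1)\prec(u,t)$. For type (B), both states in the definition of $T$ increase. For type (C), with $p=\{u,x\}$ and $q=[u,v]$, the term for $u$ is unchanged and $(x,d(p))\prec(v,d(p)+1)$.
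\end{proof}

\begin{lma}
\label{correct}
The following hold for stage $t$ of phase $\theta$.
\begin{enumerate}
\item[(i)] Suppose that $d(q)=t$, and that $T(q)\leq\theta$ when the stage begins. At that moment the tail of every tight arc into $q$ is settled, and $\lambda(q)=t$. If one of these arcs is heavy, then $\lambda(q)=t$ already held before the sweep began.
\item[(ii)] Every node $q$ settled in the stage has $d(q)=t$.
\item[(iii)] When the stage ends, every unsettled node $q$ with $d(q)=t$ has $T(q)>\theta$.
\end{enumerate}
In particular, the algorithm ends with $\lambda=d$.
\end{lma}

\begin{proof}
We use induction over the stages, in the order in which they are performed. All distances are less than $n$, so (iii) for the stages of phase $\theta'-1$ gives the following, which is trivial when $\theta'=0$:
\begin{equation}
\label{late}
\begin{gathered}
\text{if $p$ is settled in phase $\theta'$, then $T(p)\geq\theta'$}\\
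\text{from the start of that phase onwards.}
\end{gathered}
\end{equation}

Part (i) is clear for sources. Otherwise let $p\to q$ be any tight arc. Then $d(p)<t$ and $T(p)\leq T(q)\leq\theta$. By (iii) for stage $d(p)$, the node $p$ has been settled, say in phase $\theta'\leq\theta$, and by (ii) its label was then $d(p)$. If the arc is a light arc of type (A), or has type (B) or (D), it was relaxed in the stage in which $p$ was settled, so $\lambda(q)=t$. Two cases remain.

Suppose that the arc is heavy, say $p=\{u,x\}$ and $q=\{u,v\}$ with $s\leq M(x,v)<2s$. Put $X=X_s(x)$ and $t'=d(p)$. Let $h$ be the minimum of $g+M(y,u)$ over the states $(y,g)$ now in an alarm of $X$ of index $0$. By (ii), each such state has $g=Y(y,x')$ for some $x'\in X$, so (\ref{lipschitz}) gives
$$g+M(y,u)\geq Y(u,x')\geq t'-Ls.$$
Since $p$ is settled, one of these states has $y=u$, and for it $g\leq t'+Ls$. Hence $|h-t'|\leq Ls$, and there is an integer $i$ with $|i|\leq L+1$ and
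$$t'<h+is\leq t'+s\leq t.$$
The $b_X$ alarms of index $i$ are counted by $\phi(u,t)$ but not by $\phi(u,t')$. Together with (\ref{monotone}) and (\ref{late}), this gives
$$\theta\geq T(q)\geq T(p)+b_X\geq\theta'+b_X.$$
So there is a multiple of $b_X$ among $\theta'+1,\ldots,\theta$, and the arc was relaxed in Step 1 of the first such phase. Thus $\lambda(q)=t$ before the current sweep.

Suppose instead that the arc has type (C), say $p=\{u,x\}$ and $q=[u,v]$. If $(u,x)$ was scanned, we are done. If the label of $p$ was not lowered during the sweep of phase $\theta'$, then it was equal to $d(p)$ in Step 2 of that phase. In that step, for $X=X_1(x)$, we had $t_0\geq d(p)-L$ by (\ref{lipschitz}), so the arc was relaxed. Otherwise the scan was omitted because of a light pair $(y,u)$, which satisfies $Y(y,x)+M(y,u)\leq d(p)$. By (\ref{half}), the arc $[y,v]\to[u,v]$ of type (B) is then tight, and we have already dealt with such arcs. This proves (i).

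If $q$ is settled in the stage, then $d(q)\leq t$ and $T(q)\leq T(q,t)\leq\theta$ at that moment. By (iii) for the earlier stages we cannot have $d(q)<t$, which proves (ii). If $d(q)=t$ and $T(q)\leq\theta$ at the end of the stage, then $T(q)\leq\theta$ throughout it. By (i), the node $q$ had label $t$, so it was settled on being examined, if not earlier. This proves (iii).

Finally, since $T\leq2\Phi$, every node is settled by the end of the last phase.
\end{proof}

\subsection{Running time}

A single scan may take time of order $n$, so we need to know that there are few scans in large clusters.

\begin{lma}
\label{scans}
For each state $(u,t)$ and each cluster $X$ of scale $1$, at most $\tau$ pairs $(u,x)$ with $x\in X^\circ$ and $Y(u,x)=t$ are ever scanned.
\end{lma}

\begin{proof}
We first claim that if $(u,x)$ is scanned in stage $t$, then $Y(y,x)>t'$ for every state $(y,t')\prec(u,t)$. This is clear if $y=u$. If $y\neq u$ and $Y(y,x)\leq t'$, then the arc $\{y,x\}\to\{u,x\}$ is tight, and we apply Lemma \ref{correct}(i). If the arc is light, its tail has the correct label, so the scan is omitted. If it is heavy, the label of $\{u,x\}$ is not lowered during the sweep, so again there is no scan. This proves the claim.

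For a state $\sigma=(u,t)$, let $X(\sigma)=\{x\in X:Y(u,x)\leq t\}$. By (\ref{lipschitz}), $\sigma'\prec\sigma$ implies $X(\sigma')\subseteq X(\sigma)$. If $\sigma$ is $X$-marked, then by the claim $X(\sigma)$ has $\tau$ elements that lie in no such $X(\sigma')$. Hence every chain of $X$-marked states has at most $|X|/\tau$ members. At any moment, if the longest chain ending at an $X$-marked state $\sigma$ has $j$ members, then the $j$-th alarm of the second kind for $X$ exists. It contains $\sigma$ but no state below $\sigma$, and so
\begin{equation}
\label{jump}
\phi(\sigma)\geq\phi^-(\sigma)+1.
\end{equation}

After $\tau$ scans of the kind in the statement, $(u,t)$ is $X$-marked. Suppose that a further such pair $(u,x)$ is scanned, in phase $\theta$. The label of $q=\{u,x\}$ was lowered to $t$ during the sweep of this phase, by relaxing a tight arc from some node $p$ settled in the same sweep. When $q$ is examined, (\ref{jump}), Lemma \ref{clock} and (\ref{late}) give $T(q)\geq T(p)+1\geq\theta+1$. So $q$ is not settled in this phase, a contradiction.
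\end{proof}

\begin{lma}
\label{time}
The algorithm can be implemented to run in time $n^{(3+\omega)/2+o(1)}$.
\end{lma}

\begin{proof}
By the choice of $\tau$, it suffices to bound each part by $n^{o(1)}(n^{\omega+1}/\tau+n^2\tau)$. There are $\tO(n/\tau)$ phases, so in particular we can afford time $\tO(n^\omega)$ in each.

\emph{Step 1.} Fix a heavy cluster $X$, and let $w=|X|$. The step amounts to a min-plus product. The first factor is the $n\times w$ matrix holding the labels of the relevant nodes $\{u,x\}$, with all other entries infinite, and the second is the restriction of $M$ to $X\times X$. We split the rows into $\lceil n/w\rceil$ groups and apply Lemma \ref{product} with $b=b_X$. The step is performed $O(\Phi/b_X)$ times, and the first factors have at most $nw$ finite entries altogether. The total time for $X$ is therefore $n^{o(1)}(\Phi nw^{\omega-1}+nw\tau)$. Summing over the clusters gives $n^{o(1)}(\Phi n^\omega+n^2\tau)$.

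\emph{Step 2.} For each $X$ and each $0\leq i\leq L$, form the Boolean $n\times|X|$ matrix whose row $u$ records the $x\in X^\circ$ with $\lambda(\{u,x\})=t_0+i$, where $t_0$ is the value for that row. Multiply it by the adjacency matrix of $G[X]$. This finds all the required relaxations, as $\Gamma(x)\subseteq X$ for $x\in X^\circ$. The time per phase is $\tO(\sum_Xn|X|^{\omega-1})=\tO(n^\omega)$.

\emph{Arcs of type (D).} At the end of a stage, group the half nodes $[y,v]$ just settled according to the pair $(X,X')=(X_1(y),X^*(v))$, discarding those with $|X|>|X'|$. Each nonempty group is a Boolean $|X|\times|X'|$ matrix. We multiply it on the left by the adjacency matrix of $G[X]$ and then compare colours. As $|X|\leq|X'|$, this takes time $\tO(|X'||X|^{\omega-1})=\tO(|X||X'|n^{\omega-2})$. By (\ref{lipschitz}) and (\ref{half}), $d([y,v])$ takes $O(L)$ values on $X\times X'$, so each pair $(X,X')$ occurs in $O(L)$ stages of a phase. The time per phase is thus $\tO(n^\omega)$.

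\emph{Steps 3(a) and 3(b).} Each node is settled once, and there are $\tO(n\tau)$ light pairs. So the relaxations in 3(a) and the tests in 3(b) take total time $\tO(n^2\tau)$. For fixed $u$ and a fixed cluster $X$ of scale $1$, the function $Y(u,\cdot)$ takes at most $L+1$ values on $X$. By Lemma \ref{scans}, there are at most $(L+1)\tau$ scans of pairs $(u,x)$ with $x\in X^\circ$, and each takes time $O(|X|)$. The total is again $\tO(n^2\tau)$.

\emph{The clock.} For each alarm and each vertex $u$, we store the least $t$ for which the alarm is counted by $\phi(u,t)$, and likewise for $\phi^-(u,t)$. Keeping these numbers in two balanced search trees for each $u$, we can evaluate $T$ in time $O(\log n)$, and insert a state into an alarm in time $\tO(n)$. An alarm of the first kind receives at most $n$ states. One of the second kind receives at most $(L+1)n$, since this bounds the number of $X$-marked states. So all the insertions take time $\tO(\Phi n^2)$.

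To decide which insertions of the second kind are needed, we store with each $X$-marked state the length of the longest chain ending there. When a state is marked, and whenever its stored value rises, we compare it with all other $X$-marked states and update the values accordingly. Each value rises at most $|X|/\tau$ times, so this takes time $\tO(n^2|X|/\tau)$ for each $X$, and $\tO(n^3/\tau)$ in all.

\emph{Examining nodes.} We keep the unsettled nodes in buckets according to their labels. From stage $t$ of a sweep onwards, every new label exceeds $t$. Each node is therefore examined at most once per phase, and the time per phase is $\tO(n^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Compute the distances in $G$ and the clusters, and start with $M=\dist$. Given $M$, we compute $Y$ using Lemmas \ref{correct} and \ref{time}. We then square $Y$ in the min-plus sense $\lceil\log n\rceil$ times, to obtain the largest metric $M'\leq Y$. Lemma \ref{product} applies to each of these products, by (\ref{lipschitz}) and because squaring preserves its hypothesis on the second factor. As $m$ is a metric and $m\leq Y$, we have $m\leq M'\leq Y\leq\dist$, so we may repeat the process with $M'$ in place of $M$. By Lemma \ref{doubling}, after $i$ rounds we have $M=m$ on all pairs with $m\leq2^i-1$. Hence $\lceil\log n\rceil$ rounds suffice.
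\end{proof}

The theorem also speeds up the two applications in \cite[Corollaries 4.9 and 4.10]{general}, where the running times are $O(n^6)$ and $O(n^4)$ respectively.

\begin{cor}
FREE-FLOOD-IT on a path with $n$ vertices and any number of colours can be solved in time $n^{(3+\omega)/2+o(1)}$. For fixed $h$, within the same time we can approximate FREE-FLOOD-IT on an $h\times n$ grid with $c$ colours to within an additive error of $c(h-1)$.
\end{cor}

\begin{proof}
A path is flooded exactly when its ends are linked. For the grid, the proof of \cite[Corollary 4.10]{general} shows that the optimum lies between $m(u,v)$ and $m(u,v)+c(h-1)$, where $u$ and $v$ lie in the first and last columns.
\end{proof}

\section{Linking larger sets}
\label{sec-sets}

Once the metric $m$ is known, larger sets are easier to handle. There are so many of them that the order of increasing linking time already gives large batches, and no clock is needed.

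\begin{thm}
\label{sets}
Fix $k\geq2$. Given a connected graph on $n$ vertices, coloured with any number of colours, we can compute $m(U)$ for all nonempty sets $U$ of at most $k$ vertices deterministically in total time $n^{k+(\omega-1)/2+o(1)}$.
\end{thm}

\begin{proof}
By Theorem \ref{pairs} and induction, we may assume that $k\geq3$ and that $m$ is known on all sets of fewer than $k$ vertices. The \emph{value} of a tuple in $V^k$ is the linking time of its set of entries, which is less than $n$. By Corollary \ref{metric}, changing one entry from $x$ to $v$ changes the value by at most $m(x,v)$.

We maintain a label for each tuple. A tuple with a repeated entry is labelled with its value. A tuple with a set $U$ of $k$ distinct entries is initially labelled with the minimum of $m(U_1+x)+m(U_2+x)$, over all $x$ and all partitions of $U$ with $|U_1|,|U_2|\geq2$; this is $\infty$ if $k=3$. For each partition of the coordinates, fix all but one entry in each part. The minimisation over $x$ is then an $n\times n$ min-plus product of known matrices, to which Lemma \ref{product} applies. There are $O(n^{k-2})$ such products, so they take time $n^{k+(\omega-1)/2+o(1)}$.

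To \emph{offer} a number to a tuple is to lower its label to that number, if the label is larger. For $t=0,1,\ldots,n-1$ we perform the following round.
\begin{enumerate}
\item For each nonempty set $I$ of coordinates, find all tuples that can be obtained from a tuple with label $t$ by replacing each entry indexed by $I$ with a neighbour. Offer $t+1$ to those in which the new entries all have the same colour.
\item For each scale $s$ dividing $t+1$, consider every tuple whose label $t'$ satisfies $t-s<t'\leq t$. For each entry $x$ of it and each $v\in X_s(x)$, offer $t'+m(x,v)$ to the tuple obtained by changing that entry to $v$.
\end{enumerate}

By Lemma \ref{upper}, no label falls below the corresponding value. We claim that every tuple of value $t$ has label $t$ when round $t$ begins. Assume this for smaller values, and apply Lemma \ref{attained} to a tuple of value $t$ with distinct entries. In case (b), the tuple was offered $t$ in round $t-1$. In case (a), if both parts have at least two elements, its initial label was $t$. Otherwise one part is a single vertex $v$, and changing $v$ to $x$ gives a tuple of value $t'=t-m(x,v)<t$. Let $s$ be the scale with $s\leq m(x,v)<2s$. Then $v\in X_s(x)$, and $t$ was offered in one of the rounds $t',\ldots,t'+s-1$, all of which precede round $t$. This proves the claim.

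It remains to implement the rounds. Fix a coordinate, and call a choice of the other $k-1$ entries a \emph{line}. For a cluster $X$ of scale $s$, the offers in Step 2 with $x\in X^\circ$ are given by a min-plus product. The second factor is the restriction of $m$ to $X\times X$, and the first has one row for each line containing a relevant tuple. Along a line, the value varies by at most $Ls$ as $x$ ranges over $X$. Each line therefore supplies a row for $X$ in only $O(L)$ rounds. In each round we split the rows into groups of $|X|$, padding the last group. Since $k\geq3$, the total number of groups for $X$ is
$$O\!\left(Ln^{k-1}/|X|+n\right)=\tO\!\left(n^{k-1}/|X|\right).$$
By Lemma \ref{product}, the total time for Step 2 is at most
$$n^{k-1+o(1)}\sum_X|X|^{(1+\omega)/2}\leq n^{k+(\omega-1)/2+o(1)}.$$

In Step 1 we replace the entries one coordinate at a time. Each replacement is carried out in the same way, using the clusters $X$ of scale $1$ and Boolean products with the adjacency matrix of $G[X]$. Every intermediate tuple in round $t$ has value within $k$ of $t$. So again each line supplies a row for $X$ in $O(L)$ rounds, and the same bound holds. Keeping the tuples in buckets by label, and sorting them by line and cluster, takes time nearly linear in the total size of the matrices.
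\end{proof}

\section{Conclusions and open problems}

We have shown that, for every fixed $k\geq2$, the linking times of all sets of $k$ vertices can be found at an average cost of $n^{(\omega-1)/2+o(1)}$ per set, independently of the numbers of edges and colours. We have not proved that this exponent is optimal. When all colours are distinct, the linking time of a pair is its distance, so the all-pairs problem is at least as hard as Boolean matrix multiplication. This leaves the following question.

\begin{prob}
Can the linking times of all pairs be computed in time $n^{\omega+o(1)}$?
\end{prob}

By the observation after Lemma \ref{paint}, any exponent below $(3+\omega)/2$, even for one pair on a path, would improve the best known bound for Optimum Stack Generation. For larger sets, our algorithm computes the whole table of linking times even if only one entry is wanted.

\begin{prob}
Can $k$-LINKING-FLOOD-IT, for a single given set, be solved in time $n^{k+o(1)}$ for every fixed $k\geq3$?
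\end{prob}

\end{document}
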